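\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Automorphisms and isomorphisms of quantum Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC (2020): Primary: 16W20; Secondary: 17B37, 16T20, 16S36}

\begin{abstract}
We study isomorphisms between the quantum Schubert cells $U_q[w]$ of symmetrizable Kac--Moody type, over any field and for $q$ not a root of unity. If each inversion of $w$ lies in the span of the others, we show that every isomorphism is a torus automorphism followed by an isomorphism of Cartan data that matches the Weyl group elements. In symmetric type, the algebra determines $w$ and the Cartan datum on its support with no condition on $w$. As an application we prove the conjecture of Johnson and Melikyan on the automorphism groups of quantized nilradicals of parabolic subalgebras. The proofs rest on the leading terms of quantum minors and their factorization into quasideterminants.
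\end{abstract}
\maketitle

\section{Introduction}

A polynomial ring in several variables has a very large automorphism group. One obtains a manageable group only by asking that some further structure, such as a determinant or a Pfaffian, be preserved. Quantization builds such structure into the multiplication, and quantized algebras tend to have few automorphisms. Early examples were found by Alev and Chamarie \cite{AC}. Andruskiewitsch and Dumas \cite{AD} conjectured that $U_q^+(\mathfrak g)$ has only torus and diagram automorphisms. Launois and Lenagan \cite{LL} made the analogous conjecture for square quantum matrices, after settling the nonsquare case by means of height one primes. Yakimov \cite{Y1,Y2} proved both conjectures through a rigidity theorem for quantum tori.

These algebras belong to the family of quantum Schubert cells $U_q[w]$ of De Concini--Kac--Procesi \cite{DKP} and Lusztig \cite{Lu}, indexed by Weyl group elements. Goodearl and Yakimov \cite{GY1} described the unipotent automorphisms of a class of algebras containing this family. Their theorem does not say whether an arbitrary automorphism is compatible with a grading, or what the graded automorphisms are.

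Johnson and Melikyan \cite{JM} considered the case where $U_q[w]$ quantizes the nilradical of a parabolic subalgebra of a simple Lie algebra of rank at least two. They conjectured that, with two exceptions of small rank, the automorphism group is generated by the torus and the diagram symmetries preserving the parabolic. They verified this in a number of cases, including all those of types $F_4$ and $G_2$. Recent work treats multiparameter quantum matrices \cite{Jin} and certain groups of automorphisms at roots of unity \cite{WY}. To our knowledge the conjecture has remained open, as have the automorphism and isomorphism problems for general $w$. The isomorphism problem for classical Schubert varieties was solved by Richmond and Slofstra \cite{RS}.

Our starting point is the work of Jing and Zhang \cite{JZ} on quantum symmetric and antisymmetric matrices, which are quantized nilradicals of types $C$ and $D$ \cite{Ka}. They find the center by comparing the leading terms of $yx$ and $xy$ for each generator $x$. The resulting linear equations force the leading exponent of a central element $y$ to be that of a power of the Sklyanin determinant or of the quantum Pfaffian. They also factor these elements into quasideterminants. Both devices have antecedents for quantum matrices \cite{NYM,KL}. We solve the same equations for an arbitrary $w$, and then allow exactly one of them to fail. The new solutions are the leading exponents of skew derivations, and they reveal the simple roots inside the abstract algebra.

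The aim of this paper is to solve the two problems in this way. Call an inversion of $w$ \emph{free} if it is not in the span of the other inversions. We prove that when there are no free inversions,
\[
\Aut\, U_q[w]=H\rtimes\Gamma_w,
\]
where $H$ is the torus and $\Gamma_w$ is the group of symmetries of the Cartan datum on the support of $w$ that fix $w$. In this case $U_q[w]$ also determines $w$ and that Cartan datum. In symmetric type the last statement holds for every $w$, and the only further automorphisms needed are substitutions of the free generators. These results are Theorem \ref{main}.

In the first part of the paper we solve the equations for leading exponents and apply them to skew derivations and normal elements. In the second part we show that an isomorphism becomes graded after a substitution, and we classify the graded isomorphisms. The rigidity theorems of \cite{Y1,GY1} are not used. At the end we deduce the Johnson--Melikyan conjecture (Theorem \ref{JMthm}).

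\section{The quantum Schubert cells}

Let $\K$ be a field and let $q\in\K^\times$ not be a root of unity. We include $0$ in $\N$. A Cartan datum is a finite set $I$ of \emph{letters} with a symmetric integral form on $Q=\bigoplus_{i\in I}\Z\alpha_i$ such that
\[
(\alpha_i,\alpha_i)=2d_i,\quad d_i\in\Z_{>0},\qquad c_{ij}:=(\alpha_i,\alpha_j)/d_i\in-\N\quad(i\ne j).
\]
Put $V=Q\otimes\Q$. For $\beta\in V$, let $[\beta]_i$ be the coefficient of $\alpha_i$ in $\beta$, and put $\beta^\flat=(\beta,\cdot)\in V^*$. The Weyl group acts on $V$ and $V^*$.

Fix a reduced word $w=s_{i_1}\cdots s_{i_N}$. We always discard the letters that do not occur in it, which does not change the algebra defined below. Put $w_l=s_{i_1}\cdots s_{i_l}$. The \emph{inversions} of $w$ are the roots $\beta_l=w_{l-1}\alpha_{i_l}$. If $k$ is the first position of the letter $j$, then
\begin{equation}\label{first}
[\beta_l]_j=0\quad(l<k),\qquad [\beta_k]_j=1,\qquad \beta_k+\sum_{l<k}c_{i_lj}\beta_l=\alpha_j .
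\end{equation}
In particular the inversions generate $Q$.

Let $E_i$ be the Chevalley generators of the quantized enveloping algebra and $T_i=T''_{i,1}$ the braid operators of \cite{Lu}. The \emph{quantum Schubert cell} $R=U_q[w]$ is generated by the root vectors $x_l=T_{i_1}\cdots T_{i_{l-1}}(E_{i_l})$. It is graded by $Q$. We write $|r|$ for the weight of a homogeneous element, so that $|x_l|=\beta_l$. The torus $H=\Hom(Q,\K^\times)$ acts faithfully on $R$. We use the following standard facts; see \cite[Ch.~38, 40]{Lu}, \cite[\S4]{Ki} and \cite{HS,GY3}.

\begin{enumerate}
\item[(U1)] $R$ does not depend on the reduced word. The monomials $x^a=x_1^{a_1}\cdots x_N^{a_N}$, $a\in\N^N$, form a basis. For $k<l$, the element
\[
x_kx_l-q^{(\beta_k,\beta_l)}x_lx_k
\]
is a linear combination of monomials in $x_{k+1},\dots,x_{l-1}$.
\item[(U2)] $T_{i_1}$ maps $U_q[s_{i_1}w]$ isomorphically onto the subalgebra $R_{\ge2}$ generated by $x_2,\dots,x_N$. It sends root vectors to root vectors and weight spaces to weight spaces.
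\item[(U3)] For $j\in I$ there is a linear map $\partial_j:R\to R$, lowering weights by $\alpha_j$, such that
\[
\partial_j(rs)=\partial_j(r)s+q^{-(\alpha_j,|r|)}r\,\partial_j(s).
\]
No nonzero element of nonzero weight is killed by all the $\partial_j$. The kernel of $\partial_{i_1}$ is $R_{\geq2}$.
\end{enumerate}
The $\partial_j$ are the usual skew derivations of $U_q^+$, which preserve $R$ by its coideal property. These facts hold over $\Z[v^{\pm1}]$ with all $1-v^n$ inverted, where the basis $x^a$ is orthogonal and has invertible norms. Outside finite type we define $R$ by specializing this form at $v=q$. Each $\partial_j$ is nonzero, since some word in these maps sends the root vector $x_k$ of \eqref{first} to a nonzero scalar.

Let $\eps_1,\dots,\eps_N$ be the standard basis of $\Q^N$, and put $|a|=\sum_la_l\beta_l$. Write $a\prec b$ if the last nonzero entry of $b-a$ is positive. The \emph{leading exponent} $\nu(r)$ of $r\neq0$ is the largest $a$ for which $x^a$ occurs in $r$. By (U1) we have $\nu(rs)=\nu(r)+\nu(s)$. The associated graded algebra is the quantum affine space $\cA$ with relations $x^ax^b=q^{\Lambda(a,b)}x^bx^a$, where $\Lambda$ is the skew form given by
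\[
\Lambda(\eps_k,\eps_l)=(\beta_k,\beta_l),\qquad k<l.
\]

For $\lambda\in\Q^I$, define $\hat\lambda\in\Q^N$, $\gamma_\lambda\in V$ and $\varpi_\lambda,\chi_\lambda\in V^*$ by
\begin{equation}\label{defs}
\hat\lambda_l=\lambda_{i_l},\qquad \gamma_\lambda=|\hat\lambda|,\qquad \varpi_\lambda(\alpha_i)=d_i\lambda_i,\qquad \chi_\lambda=2\varpi_\lambda-\gamma_\lambda^\flat .
\end{equation}
When $\lambda$ is the $i$th unit vector we write $\gamma_i,\varpi_i,\chi_i$. Note that the pair $(\gamma_\lambda,\chi_\lambda)$ determines $\lambda$.

Part (i) of the next lemma is the general form of the equations solved in \cite{JZ}. In part (ii) one of the equations is dropped.

\begin{lemma}\label{exponents}
Let $a\in\Q^N$ and $\eta\in V^*$. Define $\lambda\in\Q^I$ by $2\varpi_\lambda=|a|^\flat+\eta$, and put $\Delta_l=\Lambda(a,\eps_l)-\eta(\beta_l)$.
\begin{enumerate}
\item[(i)] All $\Delta_l$ vanish if and only if $a=\hat\lambda$. In that case $\eta=\chi_\lambda=\varpi_\lambda+w\varpi_\lambda$.
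\item[(ii)] Suppose that $\Delta_l=0$ for $l\ne k$. Put $j=i_k$, $t=\Delta_k/2d_j$ and $\mu_i=\lambda_i+tc_{ij}$. Then
\[
a_l=\lambda_{i_l}\quad(l<k),\qquad a_k=\lambda_j+t,\qquad a_l=\mu_{i_l}\quad(l>k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi_l=\varpi_\lambda-\sum_{p\le l}a_p\beta_p^\flat$. The definition of $\Lambda$ gives
\[
\Delta_l=2d_{i_l}a_l-2\xi_{l-1}(\beta_l).
\]
Suppose that $\xi_{l-1}=w_{l-1}\varpi_\kappa$, and let $i=i_l$. Then $\xi_{l-1}(\beta_l)=d_i\kappa_i$. Since $s_i\varpi_\kappa=\varpi_\kappa-\kappa_i\alpha_i^\flat$, we obtain
\[
\Delta_l=2d_i(a_l-\kappa_i),\qquad \xi_l=w_l\big(\varpi_\kappa+(a_l-\kappa_i)\alpha_i^\flat\big).
\]
Both parts follow by induction from $\xi_0=\varpi_\lambda$. In (i) the last step reads $\varpi_\lambda-\gamma_\lambda^\flat=w\varpi_\lambda$.
\end{proof}

Thus $\Lambda(\hat\lambda,b)=\chi_\lambda(|b|)$ for all $\lambda$ and $b$. Skew symmetry and \eqref{defs} give
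\begin{equation}\label{pairing}
\chi_\lambda(\gamma_\mu)=-\chi_\mu(\gamma_\lambda),\qquad \chi_\lambda(\alpha_j)+(\alpha_j,\gamma_\lambda)=2d_j\lambda_j .
\end{equation}
Moreover $\chi_i(\beta)=d_i([\beta]_i+[w^{-1}\beta]_i)$, and $w^{-1}\beta_l=-s_{i_N}\cdots s_{i_{l+1}}\alpha_{i_l}$ is a negative root. Hence
\begin{equation}\label{sign}
\chi_i(\beta_l)\le d_i[\beta_l]_i,\quad\text{with equality if $i\notin\{i_l,\dots,i_N\}$.}
\end{equation}

\section{Skew derivations}

Let $\zeta\in Q$ and $\eta\in\Hom(Q,\Z)$. A \emph{skew derivation of type $(\zeta,\eta)$} is a linear map $\partial:R\to R$ that lowers weights by $\zeta$ and satisfies
\[
\partial(rs)=\partial(r)s+q^{-\eta(|r|)}r\,\partial(s).
\]
For example, $\partial_j$ has type $(\alpha_j,\alpha_j^\flat)$.

\begin{proposition}\label{derivations}
Let $\partial\ne0$ have type $(\zeta,\eta)$. Suppose that $\eta(\zeta)>0$ and that $-\zeta$ is not a weight of $R$.
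\begin{enumerate}
\item[(i)] There is exactly one letter $j$ with $\chi_j(\zeta)+\eta(\gamma_j)\ne0$.
\item[(ii)] Put $t=\eta(\zeta)/2d_j$. There is $\mu\in\Q^I$ such that
\[
\zeta=t\alpha_j-\gamma_\mu,\qquad \eta=t\alpha_j^\flat-\chi_\mu,\qquad \mu_j=t-1 .
\]
We have $\mu_i\in\N$ for every letter $i$ that occurs after the first position of $j$.
\item[(iii)] If the leading monomial of $r$ is $\prod_{i_l=j}x_l$, then $\partial(r)\ne0$.
\item[(iv)] Every skew derivation of type $(\zeta,\eta)$ is a scalar multiple of $\partial$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ be the largest of the vectors $\nu(\partial x_l)-\eps_l$, taken over those $l$ with $\partial x_l\neq0$. By the Leibniz rule, $\partial$ raises leading exponents by at most $m$. It therefore induces a nonzero skew derivation $\bar\partial$ of $\cA$ of degree $m$.

Since $|m|=-\zeta$, the vector $m$ is not in $\N^N$. Hence $m_k=-1$ for one index $k$, and the other entries lie in $\N$. It follows that $\bar\partial x_l=0$ for $l\ne k$, while $\bar\partial x_k$ is a nonzero multiple of $x^{m+\eps_k}$. Applying $\bar\partial$ to the relation between $x_k$ and $x_l$ gives
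\[
\Delta_l:=\Lambda(m,\eps_l)+\eta(\beta_l)=0,\qquad l\ne k .
\]
As $\sum_lm_l\Delta_l=\eta(|m|)=-\eta(\zeta)$,\ we get $\Delta_k=\eta(\zeta)$.

Now apply Lemma \ref{exponents}(ii) to $m$ and $-\eta$. Here $2\varpi_\lambda=-\zeta^\flat-\eta$, $j=i_k$ and $t=\eta(\zeta)/2d_j$. From $m_k=-1$ we find $\lambda_j=-1-t$ and $\mu_j=t-1$. Since $\lambda_j<0$, the letter $j$ does not occur before position $k$. So $k$ is its first position, and
\begin{equation}\label{m}
m=\hat\mu-t\Big(\eps_k+\sum_{l<k}c_{i_lj}\eps_l\Big).
\end{equation}
Taking weights and using \eqref{first} gives the formula for $\zeta$. The formula for $\eta$ then follows from $\varpi_\lambda=\varpi_\mu-t\alpha_j^\flat$. For $l>k$ we have $\mu_{i_l}=m_l\in\N$. This proves (ii).

By (ii) and \eqref{pairing}, $\chi_i(\zeta)+\eta(\gamma_i)$ equals $2td_j$ for $i=j$ and vanishes otherwise, which is (i). Part (iii) holds because exactly one factor of the leading monomial is $x_k$.

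Finally, the type determines $j$, $t$ and $\mu$, and hence $m$. Given a second skew derivation of this type, subtract a multiple of $\partial$ so as to cancel its part of degree $m$. If the difference were nonzero it would have a smaller $m$, which is impossible. This proves (iv).
\end{proof}

\begin{corollary}\label{toral}
An automorphism $\theta$ of $R$ that preserves every weight space belongs to $H$.
\end{corollary}

\begin{proof}
By Proposition \ref{derivations}(iv), $\theta\partial_j\theta^{-1}$ is a nonzero multiple of $\partial_j$. After multiplying $\theta$ by an element of $H$, we may assume that $\theta$ commutes with all $\partial_j$. Induction on the height of $|r|$ shows that $\theta(r)-r$ is killed by all $\partial_j$. It is therefore zero by (U3).
\end{proof}

\section{Quantum minors and quasideterminants}

A nonzero element $f\in R$ is \emph{normal} if $fR=Rf$. It is \emph{prime} if in addition $R/fR$ is a domain. For normal $f$, define the automorphism $\tau_f$ by $fr=\tau_f(r)f$.

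By (U1), $R$ is a noetherian domain and a CGL extension in the sense of \cite{LLR}. We quote the following properties of such extensions from \cite{LLR} and \cite[\S4]{GY2}.

\begin{enumerate}
\item[(C1)] The set $\{1,\dots,N\}$ has a partition into blocks, and there are homogeneous elements $y_1,\dots,y_N$ of $R$, such that the leading monomial of $y_k$ is the product of the $x_l$ with $l\le k$ in the block of $k$. An index $k$ is first in its block if and only if $x_k$ commutes up to scalars with $x_1,\dots,x_{k-1}$. Up to scalars, the homogeneous prime elements are the $y_k$ with $k$ last in its block.
\item[(C2)] The $y_k^{\pm1}$ generate a quantum torus $\cT$, and $R\subset\cT\subset\mathrm{Fract}\,R$.
\item[(C3)] Every nonzero graded prime ideal contains a homogeneous prime element.
\end{enumerate}

Put $z_k=y_{k^-}^{-1}y_k$, where $k^-$ is the predecessor of $k$ in its block. If there is no predecessor, put $z_k=y_k$. For quantum matrices the $y_k$ are minors and the $z_k$ are quasideterminants, up to scalars. The ordered monomials $z^a$, $a\in\Z^N$, form a basis of $\cT$. Comparing leading terms gives
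\[
|z^a|=|a|,\qquad z^az^b=q^{\Lambda(a,b)}z^bz^a .
\]

The next proposition is essentially known; compare \cite{GY3}. We include the short proof, which works over any field.

\begin{proposition}\label{minors}
\begin{enumerate}
\item[(i)] The blocks are the sets $\{l: i_l=i\}$, $i\in I$. The corresponding prime element $D_i$ is a scalar multiple of $\prod_{i_l=i}z_l$.
\item[(ii)] For $\lambda\in\Z^I$, the monomial $D^\lambda=\prod_iD_i^{\lambda_i}$ has weight $\gamma_\lambda$, and $D^\lambda r=q^{\chi_\lambda(|r|)}rD^\lambda$ for homogeneous $r$. The center $Z$ of $\cT$ is spanned by the $D^\lambda$ with $\chi_\lambda=0$.
\item[(iii)] Every nonzero graded ideal of $R$ contains some $D^\mu$, $\mu\in\N^I$. Every divisor of $D^\mu$ in $R$ is a scalar multiple of such a monomial.
\item[(iv)] The normal elements of $R$ are the nonzero linear combinations of monomials $D^\mu$, $\mu\in\N^I$, that have a common value of $\chi_\mu$.
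\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be normal. Order $Q$ totally, and compare the highest and the lowest components in $fr=\tau_f(r)f$. This shows that $\tau_f$ preserves weight spaces. Hence $\tau_f\in H$ by Corollary \ref{toral}, and each homogeneous component of $f$ is normal with the same automorphism. By leading terms, $\tau_f$ multiplies $x_l$ by $q^{\Lambda(\nu(f),\eps_l)}$. So $\Lambda(\nu(f),\cdot)$ depends only on the weight, and Lemma \ref{exponents}(i) gives $\nu(f)=\hat\lambda$ for some $\lambda$.

Applied to the prime elements, this shows that each block is a union of sets $\{l:i_l=i\}$. On the other hand, let $k$ be the first position of a letter. By \eqref{first} and homogeneity, the expression in (U1) vanishes for each pair $l<k$. So $k$ is first in its block, and (i) follows.

Part (ii) follows from (i) and Lemma \ref{exponents}(i). A nonzero graded ideal contains a product of primes minimal over it, and these are graded. So (C3) gives the first statement of (iii). The second follows by cancelling one factor at a time, since each $R/D_iR$ is a domain. By (iii), a homogeneous normal element is a multiple of a monomial. Together with the first paragraph this gives (iv).
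\end{proof}

The $D_i$ are the quantum minors attached to $w$ and the fundamental weights. Up to scalars they do not depend on the reduced word, because the label $i$ is recovered from $\gamma_i^\flat+\chi_i=2\varpi_i$.

A prime element need not be homogeneous. For instance, $x_{12}-x_{21}$ is prime in $2\times2$ quantum matrices. We show that factoring out such an element creates no new normalizing automorphisms.

\begin{proposition}\label{inhomogeneous}
Let $f$ be a prime element of $R$ that is not homogeneous. Let $n\in R$ have a nonzero normal image in $R/fR$. Then there is $\lambda\in\Z^I$ such that
\[
nr\equiv(D^\lambda rD^{-\lambda})\,n\pmod{fR},\qquad r\in R .
\]
\end{proposition}

\begin{proof}
Let $S=R[D_i^{-1}:i\in I]\subset\cT$. Its center is $Z$. By Proposition \ref{minors}(iii), $S$ has no proper nonzero graded ideals. Hence every ideal of $S$ is generated by its intersection with $Z$ \cite[II.3.8]{BG}.

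The monomials spanning $Z$ are invertible and have distinct weights. So every graded $Z$-module is free, and each of its nonzero homogeneous elements belongs to a basis. This applies to $S/Z$ and $\cT/S$.

Write $f=gD^\mu$ with $g\in Z$. Since $f$ divides no monomial, $S/gS$ is a localization of the domain $R/fR$. By the freeness just noted,
\[
g\cT\cap R=gS\cap R=fR,\qquad gS\cap Z=gZ.
\]
In particular $Z/gZ$ is a domain. Therefore $\cT/g\cT$ is a domain graded by the torsion-free group $\Z^N/\mathrm{rad}\,\Lambda$, with components $(Z/gZ)z^a$.

The ideal $nR+fR$ extends to the two-sided ideal $nS+gS$ of the noetherian ring $S$, and this ideal is larger than $gS$. Hence, for some $n'\in S$, the product $nn'$ is congruent modulo $gS$ to an element of $Z\setminus gZ$. That element is nonzero and homogeneous in $\cT/g\cT$, so both factors are homogeneous there:
\[
n\equiv cz^a,\qquad n'\equiv c'z^{-a}\pmod{g\cT},\qquad c,c'\in Z\setminus gZ .
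\]
If the class of $z^a$ in $\cT/S$ were nonzero, it would belong to a $Z$-basis, and the first congruence would give $c\in gZ$. So $z^a\in S$, and likewise $z^{-a}\in S$. Clearing denominators and using Proposition \ref{minors}(iii), we see that $z^a$ is a scalar multiple of some $D^\lambda$. The assertion follows because $c$ is central and $g\cT\cap R=fR$.
\end{proof}

\section{Reduction to graded isomorphisms}

From now on, $R'=U_q[w']$ is a second quantum Schubert cell, possibly for another Cartan datum. Primes on symbols refer to $R'$. An isomorphism $R\to R'$ is \emph{graded} if it maps weight spaces onto weight spaces.

Suppose that $\beta_k$ is free. There is a linear form equal to $1$ on $\beta_k$ and to $0$ on the other inversions, so the degree in $x_k$ is a grading of $R$. By (U1), $x_k$ commutes up to scalars with every $x_l$ and appears in no other relation. Thus the letter $i_k$ occurs only once, and $x_k$ is a multiple of $D_{i_k}$. No other $D_i$ involves $x_k$. In this case we call $x_k$ and $i_k$ \emph{free} as well.

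A \emph{substitution} is an automorphism $\theta$ of $R$ that fixes all non-free root vectors and satisfies $\tau_{\theta(x_k)}=\tau_{x_k}$ for every free $x_k$. The substitutions form a group, which is trivial when there are no free inversions. This group does not depend on the reduced word. Indeed, the non-free root vectors generate the sum of the weight spaces lying in the span of the non-free inversions. The separation of free generators follows \cite{GY1}.

\begin{proposition}\label{primes}
Let $\phi:R\to R'$ be an isomorphism, and let $j\in I$ be a letter that is not free. Then $\phi(D_j)$ is homogeneous.
\end{proposition}

\begin{proof}
Put $n=\partial_j(D_j)$. It is nonzero by Proposition \ref{derivations}(iii). Its weight is $\gamma_j-\alpha_j$, so it is not in $D_jR$. Applying $\partial_j$ to $D_jr=q^{\chi_j(|r|)}rD_j$ gives
\begin{equation}\label{newnormal}
nr\equiv q^{(\chi_j-\alpha_j^\flat)(|r|)}\,rn\pmod{D_jR}.
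\end{equation}

Suppose that the prime element $f=\phi(D_j)$ is not homogeneous. By Proposition \ref{inhomogeneous}, $\phi(n)$ induces on $R'/fR'$ the same automorphism as a quotient of two normal elements of $R'$. Transport this back to $R$ and use Proposition \ref{minors}(iv). We find that $\chi_j-\alpha_j^\flat$ agrees with some $\chi_\lambda$ on all weights of the domain $R/D_jR$.

These weights span $V$. Indeed, if $j$ occurs more than once, then no $x_l$ lies in $D_jR$. If $j$ occurs only at position $k$, then $x_k$ is the only root vector in $D_jR$, and $\beta_k$ is in the span of the other inversions.

Hence $\alpha_j^\flat=\chi_{\lambda'}$ for some $\lambda'\in\Z^I$. For every $\kappa$ with $\chi_\kappa=0$, \eqref{pairing} now gives
\[
2d_j\kappa_j=(\alpha_j,\gamma_\kappa)=\chi_{\lambda'}(\gamma_\kappa)=-\chi_\kappa(\gamma_{\lambda'})=0 .
\]
So every monomial $D^\mu$ with $\chi_\mu=\chi_j$ has $\mu_j=1$. Therefore $D_j$ divides every normal element of $R$ that induces the automorphism $\tau_{D_j}$. The same must hold for $f$ in $R'$. Thus $f$ divides each monomial occurring in it, and so $f$ is homogeneous by Proposition \ref{minors}(iii). This is a contradiction.
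\end{proof}

The use of a cotangent space in the next proof is in the spirit of \cite{BZ}.

\begin{proposition}\label{substitute}
Let $\phi:R\to R'$ be an isomorphism. There are a substitution $\theta$ and a bijection $\pi:I\to I'$ such that $\phi\theta(D_i)\in\K^\times D'_{\pi(i)}$ for all $i\in I$.
\end{proposition}

\begin{proof}
Let $\cN$ be the subalgebra generated by the normal elements of $R$. It is a quantum affine space on the $D_i$. It is also a quantum affine space on the elements $g_j=\phi^{-1}(D'_j)$. Grade $\cN$ by giving a normal element $f$ the degree $\tau_f$.

The $g_j$ generate a graded ideal $\mathfrak a$ of $\cN$ of codimension one, and they give a homogeneous basis of $\mathfrak a/\mathfrak a^2$. Write $D_i\equiv c_i\pmod{\mathfrak a}$ with $c_i\in\K$. Then $c_i=0$ unless $D_i$ is central. So the elements $D_i-c_i$ satisfy the same relations as the $D_i$, and they give another homogeneous basis of $\mathfrak a/\mathfrak a^2$. Hence the multisets $\{\tau_{D_i}\}$ and $\{\tau_{g_j}\}$ coincide.

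We can therefore choose a bijection $\pi$ with $\tau_{g_{\pi(i)}}=\tau_{D_i}$, in such a way that $g_{\pi(i)}\in\K^\times D_i$ whenever $\phi(D_i)$ is homogeneous. By Proposition \ref{primes}, all the other letters $i$ are free. For those letters put $\theta(D_i)=g_{\pi(i)}$, and let $\theta$ fix the remaining root vectors.

This assignment respects the relations in (U1). Only the relation between two substituted generators $D_i$ and $D_{i'}$ needs comment. If $D^\mu$ occurs in $g_{\pi(i')}$, then $\chi_\mu=\chi_{i'}$, so $\chi_i(\gamma_\mu)=\chi_i(\gamma_{i'})$ by \eqref{pairing}. This is the required relation.

The image of $\theta$ contains every $g_j$, hence $\cN$, and hence all root vectors. A surjective endomorphism of a noetherian ring is bijective. So $\theta$ is a substitution with the stated property.
\end{proof}

The next proof degenerates a one-parameter group to its leading part, as is done for commutative rings in \cite{DHM,AG}.

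\begin{proposition}\label{graded}
Suppose that an isomorphism $\phi:R\to R'$ maps the $D_i$ bijectively to scalar multiples of the $D'_j$. Then $\phi$ is graded.
\end{proposition}

\begin{proof}
A homomorphism $Q'\to\Z$ defines a $\Z$-grading of $R'$, which we transport to $R$. For $r$ of degree $e$ in this grading, put $\rho(r)=(1+u)^er$. This defines an algebra homomorphism
\[
\rho=\sum_{n\ge0}\rho_nu^n:R\longrightarrow R[[u]],\qquad\rho_0=\mathrm{id}.
\]
For any $r$, the elements $\rho_n(r)$ span the same finite-dimensional space as the components of $r$ in this grading. By hypothesis $\rho_n(D_i)\in\K D_i$.

We claim that every $\rho_n$ preserves the weight spaces of $R$. If not, some $\rho_n(x_l)$ has a component of weight $\beta\ne\beta_l$. Choose $\xi\in V^*$ with $\xi(\beta-\beta_l)>0$. Order $\Q^N$ by the value of $\xi(|a|)$, breaking ties with $\prec$, and let $\nu_\xi$ denote the leading exponent for this order. The relations (U1) are homogeneous, so $\nu_\xi$ is again additive, with associated graded algebra $\cA$.

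Among the vectors
\[
\frac{\nu_\xi(\rho_nx_l)-\eps_l}{n},\qquad n\ge1,\quad \rho_nx_l\ne0,
\]
there is a largest one, $m$, and it satisfies $\xi(|m|)>0$. This is because the numerators take finitely many values, and $\xi(|\cdot|)$ is positive on one of them. Let $p_l(u)\in\cA[u]$ be the polynomial whose $u^n$-coefficient is the term of $\rho_nx_l$ with exponent $\eps_l+nm$. Every $p_l$ has constant term $x_l$, and at least one of them is not constant.

All exponents occurring in $\rho_n(x^a)$ are at most $a+nm$. Hence the term of $\rho_n(D_i)$ with exponent $\nu(D_i)+nm$ comes only from the leading monomial of $D_i$. Up to a fixed nonzero scalar, it is the $u^n$-coefficient of $\prod_{i_l=i}p_l(u)$. For $n>0$ this term vanishes, since $\rho_n(D_i)\in\K D_i$. As $\cA$ is a domain, all the $p_l$ are constant. This contradiction proves the claim.

It follows that every element of $\phi^{-1}H'\phi$ preserves the weight spaces of $R$. By Corollary \ref{toral}, $\phi^{-1}H'\phi\subset H$. Since $\K$ is infinite, $\phi$ maps each weight space into a weight space. The same argument applies to $\phi^{-1}$.
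\end{proof}

\section{Graded isomorphisms}

\begin{proposition}\label{rootvectors}
Let $\phi:R\to R'$ be a graded isomorphism, and fix a reduced word for $w'$. Then there is a reduced word for $w$ such that $\phi(x_l)\in\K^\times x'_l$ for all $l$.
\end{proposition}

\begin{proof}
We use induction on the length of $w'$, the case $w'=1$ being clear. By means of $\phi$ we identify $R$ with $R'$ and $Q$ with $Q'$. We also identify $I$ with $I'$ so that the homogeneous primes correspond. Then $\gamma_\lambda$ and $\chi_\lambda$ are the same for both structures.

Start with any reduced word for $w$. Let $j$ be the first letter of the word for $w'$, and let $k$ be its first position in the word for $w$. Put
\[
\zeta=\alpha'_j,\qquad \eta=(\alpha'_j,\cdot)',\qquad t=d'_j/d_j .
\]
The weight $\zeta$ of $x_1'$ is not a sum of two nonzero weights. Hence $\zeta=\beta_l$ for some $l$. Also, \eqref{sign} for $w'$ gives
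\begin{equation}\label{bounds}
\chi_i(\zeta)\le0\quad(i\ne j),\qquad \chi_j(\zeta)\le d'_j .
\end{equation}

Apply Proposition \ref{derivations} to $\partial'_j$, using the structure given by $w$. The letter in part (i) of that proposition is $j$, since its description involves only the $\gamma_i$ and $\chi_i$. We obtain
\begin{equation}\label{compare}
\zeta=t\alpha_j-\gamma_\mu,\qquad \eta=t\alpha_j^\flat-\chi_\mu,\qquad \mu_j=t-1 .
\end{equation}
In the same way, apply it to $\partial_j$ using the structure given by $w'$:
\[
\alpha_j=t^{-1}\zeta-\gamma_{\mu'},\qquad \alpha_j^\flat=t^{-1}\eta-\chi_{\mu'},\qquad \mu'_j=t^{-1}-1 .
\]
Comparing the two results gives $\mu=-t\mu'$. In $w'$ every letter $i\ne j$ occurs after the first $j$, so $\mu'_i\ge0$ and hence $\mu_i\le0$. By Proposition \ref{derivations}(ii), the inequality is strict only if, in the word for $w$, the letter $i$ occurs only before position $k$. For such $i$ we have $[\gamma_i]_j=0$. We now distinguish two cases.

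(a) Suppose that $j$ occurs only once in the word for $w'$. Then $\gamma_j=\zeta$, and \eqref{compare} becomes
\[
t\zeta=t\alpha_j-\sum_{i\ne j}\mu_i\gamma_i .
\]

(b) Suppose that $j$ occurs more than once in the word for $w'$. Then $\mu'_j\ge0$, so $t\le1$. Assume that $t<1$. Then $\mu_j<0$, so $j$ occurs only once in the word for $w$, and $\gamma_j=\beta_k$. From \eqref{compare} we get $[\zeta]_j=t+(1-t)=1$, and hence $l\ge k$. Moreover $l\ne k$, because $\gamma_j\ne\zeta$ in the present case. Now \eqref{sign} gives $\chi_j(\zeta)=d_j>d'_j$, contrary to \eqref{bounds}. Therefore $t=1$ and $\mu_j=0$.

In both cases we have shown that
\[
\zeta=\alpha_j+\sum_{i\ne j}\kappa_i\gamma_i,\qquad \kappa_i=-\mu_i/t\ge0 .
\]
Thus $[\zeta]_j=1$ and $l\ge k$. Suppose that $\kappa_i>0$ for some $i$. Then $i$ occurs only before position $k$, and $[\zeta]_i\geq\kappa_i[\gamma_i]_i>0$. So \eqref{sign} gives $\chi_i(\zeta)>0$, again contrary to \eqref{bounds}. Hence $\mu_i=0$ for all $i\ne j$, and $\zeta=\alpha_j$.

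Since $\alpha_j$ is an inversion, we may change the reduced word for $w$ so that it begins with $j$. Then $x_1\in\K^\times x'_1$. We check that $R_{\ge2}=R'_{\ge2}$.

In case (b) we have $t=1$ and $\mu=0$, so $\partial_j$ and $\partial'_j$ have the same type. They are proportional by Proposition \ref{derivations}(iv), and their kernels agree.

In case (a) we have $\gamma_j=\alpha_j$, so $j$ occurs only at position $1$ in both words. The remaining inversions of either word then span a hyperplane that does not contain $\zeta$. For both words this hyperplane is the span of the weights of $R/D_jR$. Each of the two subalgebras is the sum of the weight spaces whose weights lie in it, so they agree.

By (U2) we obtain a graded isomorphism $U_q[s_jw]\to U_q[s'_jw']$. The induction hypothesis completes the proof.
\end{proof}

An \emph{isomorphism of pairs} $\sigma:(I,w)\to(I',w')$ is a bijection $I\to I'$ that preserves the bilinear forms and carries $w$ to $w'$. Recall that $I$ and $I'$ consist of the letters occurring in $w$ and $w'$. The map $E_i\mapsto E'_{\sigma(i)}$ induces an isomorphism $\sigma_*:U_q[w]\to U_q[w']$. Let $\Gamma_w$ be the automorphism group of the pair $(I,w)$.

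\begin{theorem}\label{main}
Let $\phi:U_q[w]\to U_q[w']$ be an isomorphism of $\K$-algebras.
\begin{enumerate}
\item[(i)] There are a substitution $\theta$ and reduced words for $w$ and $w'$ such that $\phi\theta(x_l)\in\K^\times x'_l$ for all $l$.
\item[(ii)] If $w$ has no free inversion, then $\phi=\sigma_*h$ for some $h\in H$ and some isomorphism of pairs $\sigma$. In particular,
\[
\Aut\,U_q[w]=H\rtimes\Gamma_w .
\]
\item[(iii)] If all $d_i$ and $d'_i$ equal $1$, then $\phi=\sigma_*h\theta$ for some substitution $\theta$, some $h\in H$ and some isomorphism of pairs $\sigma$. In particular, in symmetric type $U_q[w]\cong U_q[w']$ if and only if $(I,w)\cong(I',w')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Propositions \ref{substitute}, \ref{graded} and \ref{rootvectors}. Use the graded isomorphism $\phi\theta$ to identify $Q$ with $Q'$, so that $\beta_l=\beta'_l$. The relations (U1) give
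\[
(\beta_k,\beta_l)=(\beta_k,\beta_l)',\qquad k\ne l .
\]
This equality also holds for $k=l$. In (ii) the reason is that $\beta_k$ is a linear combination of the other inversions. In (iii) both sides equal $2$.

So the two forms coincide, and so do the reflections $s_{\beta_l}$. Since $w_l=s_{\beta_l}\cdots s_{\beta_1}$ and $\alpha_{i_l}=w_{l-1}^{-1}\beta_l$, we get $\alpha_{i_l}=\alpha'_{i'_l}$ for all $l$. Hence $i_l\mapsto i'_l$ is a well-defined isomorphism of pairs $\sigma$.

The automorphism $\sigma_*^{-1}\phi\theta$ preserves every weight space, so it lies in $H$ by Corollary \ref{toral}. This proves (iii), as $\theta^{-1}$ is also a substitution. In (ii) we have $\theta=\mathrm{id}$. The product there is semidirect because $\Gamma_w$ normalizes $H$ and acts faithfully on $Q$.
\end{proof}

We remark that some hypothesis is needed in order to recover the Cartan datum. In types $B_2$ and $A_1^{(1)}$ the element $s_1s_2$ gives the same quantum plane $x_1x_2=q^2x_2x_1$. Both of its inversions are free.

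\section{Quantized nilradicals}

Let $\mathfrak g$ be a finite-dimensional simple complex Lie algebra of rank $n\ge2$, with the form normalized so that $d_i=1$ for short roots. Let $\emptyset\ne J\subset I$. The positive roots $\beta$ with $[\beta]_j>0$ for some $j\in J$ are the roots of the nilradical $\fn_J$ of a parabolic subalgebra $\mathfrak l\oplus\fn_J$. They are also the inversions of an element $w_J$ of the Weyl group. The \emph{quantized nilradical} is $U_q(\fn_J)=U_q[w_J]$.

The highest root is an inversion of $w_J$, so every letter occurs in $w_J$. The group $\Gamma_{w_J}$ is the group $\Gamma_J$ of diagram automorphisms that preserve $J$.

\begin{lemma}\label{nofree}
The element $w_J$ has no free inversion, unless $\mathfrak g$ has type $A_n$ and $J=\{1\}$ or $J=\{n\}$.
\end{lemma}

\begin{proof}
An $\mathfrak l$-highest vector in the center of $\fn_J$ is a highest vector of $\mathfrak g$. So this center is the simple $\mathfrak l$-module generated by the highest root vector. If $\fn_J$ is not abelian, its center therefore lies in $[\fn_J,\fn_J]$. Every root of $\fn_J$ then appears in a relation $\beta+\beta'=\beta''$ among roots of $\fn_J$, and none is free.

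Suppose that $\fn_J$ is abelian, and write $e_i$ for the usual coordinates. In type $B_n$ each root of $\fn_J$ appears in a relation $(e_1+e_i)+(e_1-e_i)=2e_1$. In type $C_n$ each appears in a relation $2e_i+2e_j=2(e_i+e_j)$ with $i\neq j$.

In the simply-laced types, the roots of $\fn_J$ form one orbit under the Weyl group of $\mathfrak l$. So if one of them is free then all are, and $\dim\fn_J=n$. The possible dimensions are $k(n+1-k)$ in type $A_n$, $2n-2$ and $n(n-1)/2$ in type $D_n$ with $n\geq4$, $16$ in type $E_6$ and $27$ in type $E_7$. Only type $A_n$ with $k=1$ or $k=n$ gives $n$.
\end{proof}

The following theorem proves the conjecture of Johnson and Melikyan.

\begin{theorem}\label{JMthm}
Suppose that $(\mathfrak g,J)$ is neither $(A_3,\{1\})$ nor $(A_3,\{3\})$. Then
\[
\Aut\,U_q(\fn_J)=(\K^\times)^n\rtimes\Gamma_J .
\]
In the two excluded cases, the automorphism group is generated by $(\K^\times)^3$ and the maps $x_2\mapsto x_2+cx_1x_3$, $c\in\K$, which fix $x_1$ and $x_3$.
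\end{theorem}

\begin{proof}
By Theorem \ref{main}(ii) and Lemma \ref{nofree}, only type $A_n$ with $J=\{1\}$ or $J=\{n\}$ remains. This case goes back to \cite{AC}, and we give the argument over $\K$.

Here $R$ is the quantum affine space with $x_kx_l=qx_lx_k$ for $k<l$, and $\Gamma_J$ is trivial. By Theorem \ref{main}(iii) it suffices to find the substitutions. A substitution sends $x_k$ to an element of $R\cap x_kZ$.

If $n$ is even, then $Z=\K$. If $n$ is odd, then $Z=\K[z^{\pm1}]$ with $z=x_1x_2^{-1}x_3\cdots x_{n-1}^{-1}x_n$. For $e\ne0$, the monomial $x_kz^e$ lies in $R$ only when $n=3$, $k=2$ and $e=1$. So for $n\ne3$ every substitution lies in $H$. For $n=3$ we obtain exactly the stated group.
\end{proof}

\begin{corollary}
Two quantized nilradicals $U_q(\fn_J)$ and $U_q(\fn'_{J'})$ are isomorphic if and only if some isomorphism of the Dynkin diagrams carries $J$ to $J'$.
\end{corollary}

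\begin{proof}
If $w_J$ or $w'_{J'}$ has no free inversion, apply Theorem \ref{main}(ii). Otherwise both Lie algebras have type $A$ by Lemma \ref{nofree}, and Theorem \ref{main}(iii) applies.
\end{proof}

\end{document}
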